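# Intersections of two real flag manifolds: a short proof without canonical forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baba, Ikawa and Ohno proved that two real flag manifolds in an adjoint orbit of a compact simple Lie group meet discretely exactly when the common $(-1)$-eigenspace of the two involutions is abelian, and that the intersection is then a Weyl group orbit. Their proof uses canonical forms of compact symmetric triads. We give a short direct proof that quotes only two textbook facts about Weyl chambers. We also show that the intersection, discrete or not, spans the common $(-1)$-eigenspace. This answers a question in their paper.

## 1. Introduction

### Setting and statement

Let $G$ be a compact connected simple Lie group with Lie algebra $\mathfrak g$. We write $gx$ for $\mathrm{Ad}(g)x$ and $\langle\,,\rangle$ for the negative of the Killing form. Any other invariant inner product is a multiple of this one and gives the same statements.

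Let $\theta_1,\theta_2$ be involutive automorphisms of $G$. They need not commute, and $\theta_1\theta_2$ may have infinite order. Let $\mathfrak g=\mathfrak k_j\oplus\mathfrak p_j$ be the decomposition into the $(+1)$- and $(-1)$-eigenspaces of $\theta_j$. Let $K_j$ be a subgroup lying between the fixed group of $\theta_j$ and its identity component. Put $\mathfrak q=\mathfrak p_1\cap\mathfrak p_2$, take $x_0\in\mathfrak q\setminus\{0\}$, and set
$$
M=Gx_0,\qquad L_j=K_jx_0,\qquad N=L_1\cap L_2\subset M\cap\mathfrak q .
$$
Thus $M$ is a complex flag manifold, and $L_1,L_2$ are real flag manifolds in it. This is the setting of [BIO]. Taking a common base point loses no generality (see Section 4).

Choose a maximal abelian subspace $\mathfrak a$ of $\mathfrak q$ containing $x_0$. Choose any maximal abelian subalgebra $\mathfrak t\supset\mathfrak a$ of $\mathfrak g$, and let $W(\mathfrak t)$ be its Weyl group. For $\alpha\in\mathfrak a$ put
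$$
\mathfrak g_\alpha=\{Z\in\mathfrak g^{\mathbb C} : [H,Z]=i\langle\alpha,H\rangle Z\ \text{ for all }H\in\mathfrak a\},
\qquad
\Sigma=\{\alpha\ne0:\mathfrak g_\alpha\neq0\}.
$$
Let $W$ be the group generated by the orthogonal reflections $s_\alpha$ of $\mathfrak a$, for $\alpha\in\Sigma$. In [BIO], $\Sigma$ and $W$ are written $\tilde\Sigma$ and $W(\tilde\Sigma)$.

**Theorem A** ([BIO, Theorem 2.5]). *The following are equivalent.*

1. *$N$ is discrete.*
2. *$N$ is antipodal, that is, $[N,N]=0$.*
3. *$[\mathfrak q,N]=0$.*
4. *$\mathfrak q$ is abelian.*

*When they hold,*
$$
N=M\cap\mathfrak a=W(\mathfrak t)x_0\cap\mathfrak a=Wx_0,
\qquad \operatorname{span}N=\mathfrak a=\mathfrak q .
$$

### Previous work

Ikawa, Iriyeh, Okuda, Sakai and Tasaki proved the equivalence of (1), (2) and (3), and that (4) implies them [IIOST, Lemma 4.1]. They also proved the orbit formula for commuting involutions and for translates of the corresponding real flag manifolds [IIOST, Theorem 1.1]. This extended work of Tanaka–Tasaki and Ikawa–Tanaka–Tasaki on Hermitian symmetric spaces; see [IIOST] for that history.

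The implication (1)⇒(4) and the general orbit formula are due to Baba, Ikawa and Ohno. Theirs is the only earlier proof of the full theorem that I know. It uses:

- a reduction to canonical triads, through Matsuki's equivalence relation, Hermann's decomposition of $G$, and the existence and structure theorems of Baba and Ikawa [BI, Theorems 6.6 and 6.12];
- Ohno's adapted orthonormal bases for $\theta_1\theta_2$ of finite order [O], and an explicit decomposition of $\mathrm{Ad}(\exp H)\mathfrak p_1\cap\mathfrak p_2$;
- the theorems that $\Sigma$ is a root system (Matsuki [M]) and that it spans $\mathfrak a$ and is irreducible (Ikawa [I]);
- an averaging argument that matches the positive roots of $\mathfrak a$ with those of a canonical $\mathfrak t$.

### What is new

The proof below needs none of these four inputs. It rests on one observation:

> Any two vectors of $\mathfrak a$ lie in a common closed Weyl chamber of $\mathfrak t$, once one of them is moved by $W$.

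The chamber is chosen after the two vectors. So $\mathfrak t$ need not be invariant under either involution, and no orderings have to be matched.

Both substantial parts of Theorem A follow from this observation. Conjugate vectors in a closed chamber are equal, which gives the orbit formula. Nonzero vectors in a closed chamber make an acute angle, which shows that $Wx_0$ spans $\mathfrak a$ and leads to (1)⇒(4).

The individual techniques are classical. Lemma 1 is the usual rank-one computation; for two involutions compare [M, Proposition 1] and [O, Lemma 3]. We prove it in full, using a single root vector. Maximizing an inner product over an orbit is a standard device for reflection groups, and Lemma 4 is Hunt's version of it [Hun]. The contribution is to show that these tools suffice.

The footnote to [BIO, Theorem 2.5] leaves open whether $\operatorname{span}N=\mathfrak q$ holds in general. Our lemmas give the answer in a few more lines. Let $K$ be the identity component of $K_1\cap K_2$. It is compact, has Lie algebra $\mathfrak k_1\cap\mathfrak k_2$, and preserves $\mathfrak q$ and $N$.

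**Theorem B.** *Without any discreteness assumption, $N=M\cap\mathfrak q=K(Wx_0)$, and the convex hull of $N$ is a neighbourhood of $0$ in $\mathfrak q$. In particular,*
$$
\operatorname{span}(L_1\cap L_2)=\mathfrak p_1\cap\mathfrak p_2 .
$$

Section 2 contains the whole proof of Theorem A. Sections 3 and 4 are complements.

## 2. Proof of Theorem A

Let $\Delta\subset\mathfrak t$ be the ordinary root system of $\mathfrak g$, defined like $\Sigma$ with $\mathfrak t$ in place of $\mathfrak a$. We quote two facts. They hold for every maximal abelian subalgebra $\mathfrak t$ and do not involve the involutions.

**(F1)** For $x\in\mathfrak t$, the set $Gx\cap\mathfrak t$ is the finite orbit $W(\mathfrak t)x$, and it meets each closed Weyl chamber in exactly one point. See [He, Chapter VII, §2] and [Hum, §10.3].

**(F2)** Since $\mathfrak g$ is simple, the highest root $\delta$ of a chamber involves every simple root with positive coefficient [Hum, §10.4, Lemma A]. Hence $\langle\delta,x\rangle>0$ for every nonzero $x$ in the closed chamber.

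**Lemma 1.** *For $\alpha\in\Sigma$ and $j=1,2$, some element of $K_j$ acts on $\mathfrak a$ as $s_\alpha$. Consequently $Wx_0\subset N$.*

*Proof.* By symmetry take $j=1$. The isometric automorphism $\sigma=\theta_1\theta_2$ fixes $\mathfrak a$ pointwise, so it preserves $\mathfrak g_\alpha$. Let $E\neq0$ be an eigenspace of $\sigma$ in $\mathfrak g_\alpha$. Its eigenvalue $\varepsilon$ has modulus $1$.

Both $\theta_1$ and complex conjugation exchange $\mathfrak g_\alpha$ and $\mathfrak g_{-\alpha}$. So the antilinear involution $c(Z)=\theta_1\bar Z$ preserves $\mathfrak g_\alpha$. It also preserves $E$, because $\sigma c=c\sigma^{-1}$ and $|\varepsilon|=1$. Hence $c$ fixes a nonzero vector $Z\in E$: for any nonzero $U\in E$, take $U+cU$, or $iU$ if that sum vanishes.

Write $Z=X-iY$ with $X,Y\in\mathfrak g$. Then $X\in\mathfrak k_1$, $Y\in\mathfrak p_1$, and
$$
[H,X]=\langle\alpha,H\rangle Y,\qquad [H,Y]=-\langle\alpha,H\rangle X\qquad(H\in\mathfrak a).
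$$
In particular $Y\ne0$, and we scale $Z$ so that $|Y|=1$.

The vector $T=[X,Y]=\frac1{2i}[Z,\bar Z]$ commutes with $\mathfrak a$, and $\sigma T=\varepsilon\bar\varepsilon T=T$. Since $\theta_1T=-T$, we also get $\theta_2T=-T$. Thus $T\in\mathfrak q$, and the maximality of $\mathfrak a$ gives $T\in\mathfrak a$. For $H\in\mathfrak a$,
$$
\langle H,T\rangle=\langle[H,X],Y\rangle=\langle H,\alpha\rangle ,
$$
so $T=\alpha$.

We now have $[X,\alpha]=-|\alpha|^2Y$, $[X,Y]=\alpha$, and $[X,\mathfrak a\cap\alpha^\perp]=0$. Therefore $\exp(tX)\in K_1$ fixes $\mathfrak a\cap\alpha^\perp$ pointwise and rotates the plane spanned by $\alpha$ and $Y$ through the angle $t|\alpha|$. Take $t=\pi/|\alpha|$. ∎

**Lemma 2.** *For all $x,v\in\mathfrak a$, some $y\in Wx$ lies with $v$ in a common closed Weyl chamber of $\mathfrak t$.*

*Proof.* The set $Wx$ is finite by Lemma 1 and (F1). Choose $y\in Wx$ maximizing $\langle y,v\rangle$. For every $\alpha\in\Sigma$,
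$$
0\le\langle y-s_\alpha y,v\rangle=\frac{2\langle\alpha,y\rangle\langle\alpha,v\rangle}{|\alpha|^2}.
$$
A root vector for $\beta\in\Delta$ lies in $\mathfrak g_\alpha$, where $\alpha$ is the orthogonal projection of $\beta$ to $\mathfrak a$. This projection therefore belongs to $\Sigma\cup\{0\}$, and so
$$
\langle\beta,y\rangle\langle\beta,v\rangle\ge0\qquad(\beta\in\Delta).
$$
Take a closed chamber containing $y+v$. For each of its positive roots $\beta$, the numbers $\langle\beta,y\rangle$ and $\langle\beta,v\rangle$ have nonnegative sum and nonnegative product. Both are therefore nonnegative, so the chamber contains $y$ and $v$. ∎

**Corollary 3.**

(a) *$M\cap\mathfrak a=W(\mathfrak t)x_0\cap\mathfrak a=Wx_0$.*

(b) *For each nonzero $v\in\mathfrak a$ there is $y\in Wx_0$ with $\langle y,v\rangle>0$. In particular, $Wx_0$ spans $\mathfrak a$.*

*Proof.* Given $v\in\mathfrak a$, use Lemma 2 to choose $y\in Wx_0$ in a common closed chamber with $v$.

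(a) If $v\in M$, then $v=y$ by (F1). Thus $M\cap\mathfrak a\subset Wx_0$, and Lemma 1 gives the reverse inclusion. The first equality follows from $M\cap\mathfrak t=W(\mathfrak t)x_0$.

(b) Both $y$ and $v$ are nonzero. With $\delta$ the highest root of their chamber, (F2) gives
$$
\langle y,v\rangle=-\operatorname{tr}(\operatorname{ad}y\,\operatorname{ad}v)
=\sum_{\beta\in\Delta}\langle\beta,y\rangle\langle\beta,v\rangle
\ \ge\ \langle\delta,y\rangle\langle\delta,v\rangle>0 .
$$
So no nonzero vector of $\mathfrak a$ is orthogonal to $Wx_0$. ∎

**Lemma 4.** *For all $x,v\in\mathfrak q$, some $y\in Kx$ commutes with $v$.*

*Proof.* Choose $y\in Kx$ maximizing $\langle y,v\rangle$, and put $T=[y,v]\in\mathfrak k_1\cap\mathfrak k_2$. Differentiating along $\exp(tT)y$ at $t=0$ gives $0=\langle[T,y],v\rangle=|T|^2$. ∎

**Proof of Theorem A.** The implications (4)⇒(3)⇒(2) hold because $N\subset\mathfrak q$.

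(2)⇒(1). The commuting set $N\subset M$ lies in some maximal abelian subalgebra, so it is finite by (F1).

(1)⇒(4). For $x\in N$, the orbit $Kx$ is a connected subset of the discrete set $N$, so it equals $\{x\}$. By Lemma 4, $x$ commutes with $\mathfrak q$. But $N$ contains $Wx_0$ by Lemma 1, and this set spans $\mathfrak a$ by Corollary 3(b). Hence $[\mathfrak q,\mathfrak a]=0$, and the maximality of $\mathfrak a$ gives $\mathfrak q=\mathfrak a$.

Finally, when the four conditions hold we have $\mathfrak q=\mathfrak a$. Lemma 1 and Corollary 3(a) give
$$
Wx_0\subset N\subset M\cap\mathfrak a=W(\mathfrak t)x_0\cap\mathfrak a=Wx_0 .
$$
So these sets are all equal, and they span $\mathfrak a=\mathfrak q$ by Corollary 3(b). ∎

## 3. Arbitrary intersections

**Proof of Theorem B.** Choose $H\in\mathfrak a$ with $\langle\alpha,H\rangle\ne0$ for all $\alpha\in\Sigma$. The kernel of $\operatorname{ad}H$ is then the centralizer of $\mathfrak a$, and this meets $\mathfrak q$ exactly in $\mathfrak a$. Lemma 4 with $v=H$ therefore gives $\mathfrak q=K\mathfrak a$. By Corollary 3(a) and Lemma 1,
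$$
M\cap\mathfrak q=K(M\cap\mathfrak a)=K(Wx_0)\subset N\subset M\cap\mathfrak q .
$$
This proves the first assertion.

Any nonzero vector of $\mathfrak q$ has the form $kv$ with $k\in K$ and $0\ne v\in\mathfrak a$. For $y$ as in Corollary 3(b), the point $ky\in N$ satisfies $\langle ky,kv\rangle>0$. Thus $N$ lies in no closed half-space of $\mathfrak q$ whose boundary passes through $0$. By the separation theorem for convex sets, $0$ is an interior point of the convex hull of $N$ in $\mathfrak q$. ∎

A subset of $\mathbb R^r$ whose convex hull has an interior point has at least $r+1$ elements. So we also recover the bound $\#(L_1\cap L_2)\ge\dim\mathfrak a+1$ of [BIO, Corollary 2.7].

Taking $\theta_1=\theta_2$ in Theorem B recovers the known equality $L_j=M\cap\mathfrak p_j$, which we never assumed.

## 4. The common base point

The setting of [BIO] starts from the fact that two real flag manifolds in $M$ always meet [IIOST, Lemma 4.1]. For completeness we include a proof. Note that Lemma 4 and its proof do not involve $x_0$.

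**Proposition 5.** *Let $M$ be an adjoint orbit, let $x_j\in M\cap\mathfrak p_j$, and put $L_j=K_jx_j$ for $j=1,2$. Then $L_1\cap L_2\ne\emptyset$.*

*Proof.* The set $S=\{g\in G: gL_1\cap L_2\neq\emptyset\}$ is nonempty and compact, and $K_2SK_1=S$. Choose $h\in S$ nearest to the identity $e$ in the bi-invariant metric. Write $h=\exp H$ with $|H|=d(e,h)$.

For $k\in K_1$ we have $d(k,h)=d(e,hk^{-1})\ge|H|$. For $k\in K_2$ we have $d(k,h)=d(e,k^{-1}h)\ge|H|$. So the geodesic $\exp(tH)$, $0\le t\le1$, is a shortest path from each $K_j$ to $h$. By the first variation formula, $H$ is orthogonal to $\mathfrak k_1$ and $\mathfrak k_2$. Thus $H\in\mathfrak p_1\cap\mathfrak p_2$, and also $H=hH\in h\mathfrak p_1$.

Now replace $\theta_1$ by its conjugate under $h$. This replaces $K_1,\mathfrak p_1,L_1$ by $hK_1h^{-1},h\mathfrak p_1,hL_1$. Apply Lemma 4 to the new pair of involutions, with $x\in hL_1\cap L_2$ and $v=H$. It gives $y\in hL_1\cap L_2$ with $[y,H]=0$. Then $y=h^{-1}y\in L_1$, so $y\in L_1\cap L_2$. ∎

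Any point of $L_1\cap L_2$ can serve as $x_0$. Theorems A and B therefore apply to every pair of real flag manifolds in $M$.
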